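\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}

\begin{document}
\title{Linearity of elementary matrix groups}
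\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this note we determine the rings $R$ for which the group $\EL_n(R)$,
$n\ge 3$, is linear over a given field, and we find what the dimension of
a faithful representation says about $R$. Rings are associative with $1$,
and $\EL_n(R)\le\GL_n(R)$ is generated by the elementary transvections
$x_{ij}(r)$. Embeddings of rings are not required to preserve $1$. An
embedding $\phi$ of $R$ into $\Mat_m(B)$, with $B$ commutative, gives an
embedding $g\mapsto 1+\phi(g-1)$ of $\EL_n(R)$ into $\GL_{nm}(B)$. The
problem is how far this construction can be reversed.

Kassabov and Sapir~\cite{KS} proved that $\EL_n(R)$ is linear over $\C$
exactly when some finite index ideal of $R$ embeds into a matrix ring over
$\C$, and that $\EL_3(\Z\la x,y\ra)$ is linear over no field. They also
showed that their criterion is false in positive characteristic, and their
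argument left out the ring $\F_p\la x,y\ra$. Their method is to make the
Zariski closure of a root subgroup into an algebraic ring, a notion that
goes back to Greenberg~\cite{Gr}.

Rapinchuk~\cite{R1,R2} developed this method over algebraically closed
fields. In characteristic $0$ he described the representations of
$\EL_n(R)$ when $2$ is invertible in $R$ and the closure of the image has
commutative unipotent radical. In characteristic $p$ the closest result we
know is due to Boyarchenko and Rapinchuk~\cite{BR}: a connected algebraic
ring that is killed by $p$ and has infinite center is abstractly a finite
dimensional algebra. It yields a linearity criterion for commutative
Noetherian $\F_p$-algebras. For the triviality of representations of small
dimension see Ye~\cite{Ye}.

We prove the following.

\begin{theorem}\label{main}
Let $R$ be a ring, $n\ge 3$, $d\ge 1$, and $m=\lfloor d/n\rfloor$.

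(a) Let $K$ be any field. The group $\EL_n(R)$ is linear over $K$ if and
only if some finite index ideal of $R$ embeds into $\End_A(M)$, where $A$
is a commutative local ring with residue field $K$ and $M$ is an
$A$-module of finite length. If $K$ has characteristic $p>0$ and $pR=0$,
this happens if and only if $R$ itself embeds into a matrix ring over $K$.

(b) If $\EL_n(R)$ embeds into $\GL_d$ over a field, then $R$ satisfies all
polynomial identities of $\Mat_m(\Z)$. If it embeds into $\GL_d$ over a
commutative ring, then $R$ satisfies a power of each of these identities.

(c) Suppose that the additive group of $R$ is torsion-free. Then
$\EL_n(R)$ embeds into $\GL_d$ over some commutative ring if and only if
$R$ embeds into $\Mat_m$ over some commutative ring.
\end{theorem}

Here $\Mat_0$ is the zero ring. The three parts rest on
Theorems~\ref{module}, \ref{pi} and~\ref{CH}, and the proof is completed
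after Remark~\ref{coeff}. In characteristic $0$ one can take $A=K$ in~(a).
In characteristic $p$ one cannot: the counterexample in~\cite{KS} is the
ring of Witt vectors of length $2$. The ring $R=\Mat_m(\Z)$ shows that no
identity can be added to the first statement of~(b). In particular $R$
satisfies the standard identity of degree $2\lfloor d/n\rfloor$, and this
degree is optimal. By the second statement, neither $\EL_n(\Z\la x,y\ra)$
nor $\EL_n(\F_p\la x,y\ra)$ is linear over any commutative ring.

Part (c) says that, over commutative rings, the least dimension of a
faithful representation of $\EL_n(R)$ is exactly $n$ times that of $R$. It
is false without a hypothesis on torsion, since Bergman's finite ring
$\End(\Z/p\oplus\Z/p^2)$ embeds into no matrix ring over a commutative
ring~\cite{Berg}. For finitely generated rings with torsion,
Corollary~\ref{noeth} gives a criterion for linearity over a commutative
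ring. We have no such criterion for infinitely generated rings with
torsion. We also do not know whether (c) holds for $\F_p$-algebras, or
whether the power in (b) is needed.

From now on $n\ge3$. The Steinberg group $\St_n(R)$ has generators
$x_{ij}(r)$, $i\ne j$, $r\in R$, and relations
$x_{ij}(r)x_{ij}(s)=x_{ij}(r+s)$ and
$$
[x_{ij}(r),x_{jk}(s)]=x_{ik}(rs)\ \ (i\ne k),\qquad
[x_{ij}(r),x_{kl}(s)]=1\ \ (i\ne l,\ j\ne k),
$$
where $[x,y]=xyx^{-1}y^{-1}$. It maps onto $\EL_n(R)$, and it is finitely
generated if $R$ is. We shall use the following observation: additive
subgroups $I_{ij}\subset R$ such that
\begin{equation}\label{net}
I_{ij}R\subset I_{ik},\qquad RI_{jk}\subset I_{ik}
\qquad (i,j,k \text{ distinct})
\end{equation}
are all equal to one two-sided ideal.

\begin{defi}
The \emph{level} $\lev(\rho)$ of a homomorphism $\rho$ from $\St_n(R)$ to
a group is the ideal $\{r\in R\mid \rho(x_{ij}(r))=1\}$.
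\end{defi}

Thus $\rho$ factors through a homomorphism of level $0$ defined on
$\St_n(R/\lev(\rho))$. A faithful representation of $\EL_n(R)$ gives a
representation of $\St_n(R)$ of level $0$.

\begin{lem}\label{unip}
Let $K$ be a field and $\rho:\St_n(R)\to\GL_d(K)$ a homomorphism. Then:

(a) all the matrices $\rho(x_{ij}(d!\,r))$ are unipotent;

(b) the set $I$ of those $r$ for which $\rho(x_{ij}(r))$ is unipotent does
not depend on $i,j$ and is an ideal of finite index.
\end{lem}

\begin{proof}
We may assume that $K$ is algebraically closed. Put $x=\rho(x_{ij}(r))$,
$y=\rho(x_{jk}(s))$ and $z=[x,y]=\rho(x_{ik}(rs))$. Then $x$ and $y$
commute with $z$. Hence $z$ has determinant $1$ on each of its generalized
eigenspaces, which gives~(a).

If $x$ is unipotent, then so is $z$, being the product of the commuting
unipotent matrices $x$ and $yx^{-1}y^{-1}=x^{-1}z$. The same holds if $y$
is unipotent. So \eqref{net} applies. Put the commuting matrices
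$\rho(x_{ij}(r))$, $r\in R$, in triangular form. By (a), taking the
diagonal is a homomorphism from $R$ to a finite group, and its kernel
is~$I$.
\end{proof}

For a field $K$ of characteristic $p>0$ let $\OO_K$ be a Cohen ring, that
is, a complete discrete valuation ring with uniformizer $p$ and residue
field $K$. In characteristic $0$ put $\OO_K=K$. We write $W_l$ for Witt
vectors of length $l$. Two classical facts are needed.

\begin{itemize}
\item If $A$ is a commutative local ring with nilpotent maximal ideal,
then every embedding of $K$ into the residue field of $A$ lifts to a
homomorphism $\OO_K\to A$ \cite[\S\S28--29]{Mat}.
\item A connected commutative unipotent group over an algebraically closed
field embeds, as an algebraic group, into a power of the additive group in
characteristic $0$, and into a power of some $W_l$ in characteristic $p$
\cite[Chapter~VII, \S2]{Se}.
\end{itemize}

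Automorphism groups of Noetherian modules were studied by
Wehrfritz~\cite{We}. We need a version of his linearity result that keeps
track of the field.

\begin{lem}\label{aut}
Let $M$ be a module of finite length over a commutative local ring $A$
with residue field $K$. Then $\Aut_A(M)$ is linear over $K$.
\end{lem}

\begin{proof}
A power of the maximal ideal kills $M$, so by restricting scalars we may
assume that $A=\OO_K$. This settles characteristic $0$. In characteristic
$p$ write $M=\bigoplus_i A/p^{a_i}$ and let $l=\max a_i$. An endomorphism
of $M$ is a matrix $x=(x_{ij})$ with $x_{ij}\in A/p^{a_i}$ and
$p^{a_j}x_{ij}=0$.

Lift the identity of $K$ to a map $A\to W_l(K)\subset W_l(\bar K)$. It
sends $p$ to $p$ and units to units. So for $a\le l$ it embeds $A/p^a$
into $W_l(\bar K)/p^a=W_a(\bar K)$, with image in $W_a(K)$. The Witt
coordinates of the entries $x_{ij}$ are therefore finitely many functions
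$\xi_s:\End_A(M)\to K$ that separate points. The entry
$\sum_k x_{ik}y_{kj}$ of a product can be computed from arbitrary lifts of
the factors to $W_l(\bar K)$, for instance from those obtained by
appending zeros. Hence $\xi_s(xy)$ is a polynomial over $\F_p$ in the
coordinates of $x$ and $y$. It follows that the functions
$x\mapsto\xi_s(xg)$, $g\in\Aut_A(M)$, span a finite dimensional
$K$-space. The group acts on this space by right translations, and
evaluation at $x=1$ shows that the action is faithful.
\end{proof}

In the other direction we build a module out of additive functions on $R$.
The construction is modeled on the Dieudonn\'e module of a unipotent group.

\begin{theorem}\label{module}
Let $K$ be a field, let $\rho:\St_n(R)\to\GL_d(K)$ have level $0$, and let
$I$ be the ideal from Lemma~\ref{unip}. There are an $\OO_K$-module $M$ of
finite length and a unital homomorphism $R\to\End_{\OO_K}(M)$ that is
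injective on $I$.
\end{theorem}

\begin{proof}
Suppose first that $K$ has characteristic $p$. Put $u(r)=\rho(x_{13}(r))$.
These matrices span a commutative $\bar K$-algebra $B$. The algebraic
group $B^\times$ is the direct product of a torus and the connected
unipotent group $1+\mathrm{rad}\,B$. Hence there are homomorphisms of
algebraic groups $\varphi_1,\dots,\varphi_k:B^\times\to W_l$ that together
are injective on the unipotent elements. Since $\det u(r)=1$, the
coordinates of $\varphi_i(u(r))$ are given by fixed polynomials in the
entries of $u(r)$. Their coefficients lie in a finite extension $L$ of $K$.

The ring $\Lambda=\OO_L/p^l$ can be made into an $\OO_K$-algebra, and it
has finite length over $\OO_K$. Define
$$
w:W_l(L)\to\Lambda,\qquad
w(a_0,\dots,a_{l-1})=\sum_{j=0}^{l-1} p^j\,\tilde a_j^{\,p^{l-1-j}},
$$
where $\tilde a_j\in\Lambda$ lifts $a_j$. The value does not depend on the
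lifts, because $a\equiv b \pmod p$ implies
$a^{p^i}\equiv b^{p^i}\pmod{p^{i+1}}$. The map $w$ is additive, being
induced by a ghost component. It is injective, since the first nonzero
$a_j$ determines the valuation of the sum. So the maps
$\psi_i=w\circ\varphi_i\circ u:R\to\Lambda$ are additive, and together
they are injective on $I$.

Choose arbitrary functions $\xi_1,\dots,\xi_{2d^2}:R\to\Lambda$ whose
values at $s$ lift the entries of $\rho(x_{12}(s))$ and
$\rho(x_{12}(-s))$. Fix $r\in R$. Since
$$
u(sr)=[\rho(x_{12}(s)),\rho(x_{23}(r))],
$$
the coordinates of $\varphi_i(u(sr))$ are polynomials over $L$ in those
entries, of degree at most some $\delta$ independent of $r$. Lift the
coefficients of these polynomials to $\Lambda$ and apply the formula for
$w$. We find that $s\mapsto\psi_i(sr)$ is a polynomial over $\Lambda$ in
$\xi_1,\dots,\xi_{2d^2}$ of degree at most $p^{l-1}\delta$. Therefore the
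$\Lambda$-module $M$ spanned by all the functions $s\mapsto\psi_i(sr)$
has finite length.

For $a\in R$ and $\psi\in M$ put $(a\psi)(s)=\psi(sa)$. As the functions
in $M$ are additive, this defines a unital ring homomorphism
$R\to\End_\Lambda(M)\subset\End_{\OO_K}(M)$. If $a\in I$ acts as zero,
then $\psi_i(a)=(a\psi_i)(1)=0$ for all $i$, so $a=0$.

In characteristic $0$ the same proof works with the additive group in
place of $W_l$, with $\Lambda=L$, and with $w$ the identity.
\end{proof}

An \emph{Artin algebra} is an algebra over a commutative Artinian ring
that is finitely generated as a module. Recall that, by primary
decomposition, a commutative Noetherian ring embeds into a finite product
of Artinian local rings.

\begin{cor}\label{noeth}
The group $\EL_n(R)$ is linear over some commutative Noetherian ring if
and only if $R$ embeds into an Artin algebra. For finitely generated $R$
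the word ``Noetherian'' can be omitted.
\end{cor}

\begin{proof}
By Lemma~\ref{aut}, $\GL_d$ of a commutative Artinian local ring is linear
over a field. So a faithful representation over a Noetherian ring gives
finitely many representations $\rho_i$ over fields whose levels intersect
in $0$. By Theorem~\ref{module}, each $R/\lev(\rho_i)$ embeds into the
product of a finite ring and a ring $\End_{\OO_K}(M)$, which is an Artin
algebra. Conversely, if $S$ is an Artin algebra, then $\GL_n(S)$ acts
faithfully on $S^n$, so by Lemma~\ref{aut} it is linear over a finite
product of fields. Finally, the entries of a finitely generated matrix
group lie in a Noetherian subring.
\end{proof}

We turn to polynomial identities. Let $F=\Z\la X\ra$ be the free ring on a
finite set $X$, and let $\T_k\subset F$ be the ideal of identities of
$\Mat_k(\Z)$, so that $\T_0=F$. These identities hold in $\Mat_k$ over
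every commutative ring. The next lemma is a form of Lewin's
theorem~\cite{Lew}. We include a proof because we need it over $\Z$.

\begin{lem}\label{lewin}
We have $\T_{k+l}\subset\T_k\T_l$.
\end{lem}

\begin{proof}
We may assume $k,l\ge1$. Write $f\mapsto\bar f$ for the map
$F\to F/\T_k$. The quotient is the ring of generic matrices. It is graded,
with free Abelian components, so there is an additive section
$\sigma:F/\T_k\to F$ with $\sigma(1)=1$. Define additive maps
$\partial:F\to F/\T_k\otimes\Z X\otimes F$ and $\pi$ in the opposite
direction by
\begin{align*}
\partial(x_1\cdots x_t)&=\sum_i\overline{x_1\cdots x_{i-1}}\otimes x_i
\otimes x_{i+1}\cdots x_t,\\
\pi(a\otimes x\otimes b)&=\bigl(\sigma(a)x-\sigma(a\bar x)\bigr)b .
\end{align*}
Here $\sigma(a)x-\sigma(a\bar x)\in\T_k$, and telescoping gives
$\pi\partial f=f-\sigma(\bar f)$.

Let $f\in\T_{k+l}$. Substitute for each $x\in X$ an integer matrix
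$\left(\begin{smallmatrix}A_x&Z_x\\0&B_x\end{smallmatrix}\right)$ with
diagonal blocks of sizes $k$ and $l$. The upper left block shows that
$\bar f=0$, so $f=\pi\partial f$. The upper right block is obtained from
$\partial f$ by the rule $a\otimes x\otimes b\mapsto a(A)Z_xb(B)$. Fix
$x$, and write the $x$-component of the image of $\partial f$ in
$F/\T_k\otimes\Z X\otimes F/\T_l$ as $\sum a_i\otimes x\otimes b_i$ with
linearly independent $b_i$. Let $Z_x$ be a matrix unit and let the other
$Z$'s be zero. We get $\sum_i a_i(A)_{rs}\,b_i(B)=0$ for all $A,B,r,s$,
so all $a_i$ vanish. Thus
$\partial f\in F/\T_k\otimes\Z X\otimes\T_l$, and
$f=\pi\partial f\in\T_k\T_l$.
\end{proof}

\begin{defi}
Let $R$ be a finite ring with radical $J$, and write
$R/J=\prod_i\Mat_{k_i}(\F_{q_i})$. Lift the identities of the factors to
orthogonal idempotents $E_i$ with sum $1$. A sequence $(i_1,\dots,i_t)$,
$t\ge1$, is a \emph{chain} if $E_{i_1}JE_{i_2}J\cdots JE_{i_t}\ne0$. Its
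\emph{size} is $k_{i_1}+\dots+k_{i_t}$.
\end{defi}

\begin{lem}\label{chainpi}
If all chains of a finite ring $R$ have size at most $m$, then $R$
satisfies the identities of $\Mat_m(\Z)$.
\end{lem}

\begin{proof}
Let $\T_k(R)$ be the ideal generated by the values of $\T_k$ on $R$, and
suppose that $\T_m(R)\ne0$. For a chain put $P=E_{i_1}J\cdots JE_{i_t}$
and $s=k_{i_1}+\dots+k_{i_{t-1}}$. Some chain with $t=1$ has
$P\,\T_{m-s}(R)\ne0$. Take a longest chain with this property and let
$k=k_{i_t}$. Then $s+k\le m$ and $E_{i_t}\T_k(R)\subset J$. By
Lemma~\ref{lewin},
$$
0\ne P\,\T_{m-s}(R)\subset P\,\T_k(R)\T_{m-s-k}(R)
\subset\sum_j PJE_j\,\T_{m-s-k}(R).
$$
This gives a longer chain with the same property, a contradiction.
\end{proof}

For a finite ring $R$ the kernel of $\St_n(R)\to\EL_n(R)$ is central.
Indeed, $R$ has stable rank $1$, so for $n\ge3$ this kernel injects into
$K_2(R)$ \cite{vdK,ST}, which is central in the stable Steinberg
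group~\cite[Theorem~5.1]{Mi}.

\begin{lem}\label{chaindim}
Let $R$ be finite, let $K$ be a field, and let
$\rho:\St_n(R)\to\GL_d(K)$ have level $0$. If $R$ has a chain of size
$\kappa$, then $d\ge n\kappa$.
\end{lem}

\begin{proof}
Let the chain be $(i_1,\dots,i_t)$. It lies in one primary component of
$R$, so we may assume that $|R|$ is a power of a prime $p$. We may also
assume that $K$ is algebraically closed.

\emph{Case 1: $K$ has characteristic $p$.} Let $\nn\subset R$ be the
preimage of the strictly upper triangular part of $R/J$. It is a nilpotent
subring without $1$. Lift the matrix units of the $i$-th factor to matrix
units $\varepsilon_{ab}$ of $E_iRE_i$, and put
$\eta_i=\varepsilon_{1k_i}$. Then $E_i\in R\eta_iR$, so
$\eta_{i_1}J\eta_{i_2}\cdots J\eta_{i_t}\ne0$. If $k_i>1$, then $\eta_i$
is a product of $k_i-1$ elements of $\nn$. If $k_i=1$, then $\eta_i$ can
be absorbed into a neighboring $J\subset\nn$. So there are
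$c_1,\dots,c_{\kappa-1}\in\nn$ with $c=c_1\cdots c_{\kappa-1}\ne0$. (For
$\kappa=1$ take $c=1$.)

Read matrix indices modulo $n$. For $1\le j<n\kappa$ let $a_j=c_{j/n}$ if
$n\mid j$, and $a_j=1$ otherwise. Let $H\le\St_n(R)$ be generated by the
elements $x_{j,j+1}(a_j)$. Its image in $\EL_n(R)$ consists of matrices
over $\Z\cdot1+\nn$ that are upper unitriangular modulo the nilpotent
ideal $\nn$. This image is nilpotent, hence so is its central extension
$H$. Being generated by finitely many elements of $p$-power order, $H$ is
a finite $p$-group. Thus $\rho(H)$ is unitriangular in some basis, and the
term $\gamma_d(H)$ of the lower central series lies in $\ker\rho$.

If $n\nmid l$ and $1\le j<j+l\le n\kappa$, then
$$
x_{j,j+l}(a_j\cdots a_{j+l-1})\in\gamma_l(H).
$$
This follows by induction from the commutator relation, because such an
$l\ge2$ is a sum of two positive integers not divisible by $n$: take
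$2+(l-2)$ if $l\equiv1\pmod n$, and $1+(l-1)$ otherwise. In particular
$x_{1n}(c)\in\gamma_{n\kappa-1}(H)$. As $\rho(x_{1n}(c))\ne1$, we get
$n\kappa-1<d$.

\emph{Case 2: $K$ does not have characteristic $p$.} We count characters
of an Abelian subgroup, as in~\cite{LS}. The group $\hat R$ of characters
$R\to K^\times$, written additively, is a right $R$-module by
$(\chi a)(r)=\chi(ar)$. The commuting matrices $\rho(x_{in}(r))$, $i<n$,
can be diagonalized. Let $Y\subset\hat R^{\,n-1}$ be the set of characters
that occur, so $|Y|\le d$. Conjugation by $x_{ij}(a)$, $i,j<n$, shows that
$Y$ is stable under the moves $\chi_j\mapsto\chi_j+\chi_ia$.

Choose $b_s\in J$ with $c=E_{i_1}b_1E_{i_2}\cdots b_{t-1}E_{i_t}\ne0$.
Since $\rho(x_{1n}(c))\ne1$, some $\chi\in Y$ has $\chi_1c\ne0$. Put
$Q=\chi_1R$ and $Q_s=\chi_1E_{i_1}b_1\cdots E_{i_s}R$. Then $Q_s\ne0$ and
$Q_{s+1}\subset Q_sJ$. The module $Q_s/Q_sJ$ is a nonzero quotient of
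$E_{i_s}R/E_{i_s}J$, so it has at least $2^{k_{i_s}}$ elements. Hence
$q=|Q|\ge2^\kappa$.

The set $Y$ contains
$\{\chi_1\}\times(\chi_2+Q)\times\dots\times(\chi_{n-1}+Q)$. It also
contains the image of this set under
$(\psi_1,\psi_2,\dots)\mapsto(-\psi_2,\psi_1,\dots)$, which is a product
of three moves. The two sets have at most $q^{n-3}$ common elements.
Therefore
$$
d\ge(2q-1)q^{n-3}\ge(2^{\kappa+1}-1)2^{n-3}\ge3\kappa\cdot2^{n-3}
\ge n\kappa,
$$
as required.
\end{proof}

\begin{theorem}\label{pi}
Let $C$ be a reduced commutative ring and $\rho:\St_n(R)\to\GL_d(C)$ a
homomorphism. Then $R/\lev(\rho)$ satisfies the identities of
$\Mat_{\lfloor d/n\rfloor}(\Z)$.
\end{theorem}

\begin{proof}
We use Mal'cev's reduction to finite fields. It is enough to treat
finitely generated $R$, and then we may take $C$ finitely generated. The
maximal ideals $\mathfrak m$ of $C$ have finite index and intersect in
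$0$. So $\lev(\rho)$ is the intersection of the levels of the reductions
$\rho_{\mathfrak m}$ of $\rho$. Each ring $R/\lev(\rho_{\mathfrak m})$ is
finite, since its additive group embeds into $\GL_d(C/\mathfrak m)$.
Apply Lemmas~\ref{chaindim} and~\ref{chainpi} to these rings.
\end{proof}

It remains to construct the embeddings in part (c) of Theorem~\ref{main}.
Until Remark~\ref{coeff}, let $C$ be a commutative Artinian local ring
whose residue field $K$ has characteristic $0$. We regard $C$ as a finite
dimensional $K$-algebra. Fix $\rho:\St_n(R)\to\GL_d(C)$ and put $V=C^d$.
Brackets now denote Lie brackets.

\begin{lem}\label{logs}
There are a $C$-algebra $N$, a ring homomorphism $R\to N$, and injective
$C$-linear maps $e_{ij}:N\to\End_C(V)$, $i\ne j$, such that:

(a) if $r$ maps to $0$ in $N$, then $\rho(x_{ij}(r))$ has finite order;

(b) $[e_{ij}(a),e_{jk}(b)]=e_{ik}(ab)$ for $i\ne k$, and
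$[e_{ij}(a),e_{kl}(b)]=0$ for $i\ne l$, $j\ne k$;

(c) $[[e_{ij}(a),e_{ji}(b)],e_{kl}(c)]=e_{kl}(\delta_kc-c\delta_l)$, where
$\delta_i=ab$, $\delta_j=-ba$, and the other $\delta_s$ are zero;

(d) the operators $e_{ij}(1)$ define an action of $\sll_n(K)$ on $V$.
\end{lem}

\begin{proof}
By Lemma~\ref{unip}, applied to the $K$-space $V$, there is $q\ge1$ such
that all $\rho(x_{ij}(qr))$ are unipotent. Put
$e_{ij}(r)=q^{-1}\log\rho(x_{ij}(qr))$. These maps are additive and
satisfy the second relation in (b). Let $x$, $y$, $z$ be the images of
$x_{ij}(qa)$, $x_{jk}(qb)$, $x_{ik}(q^2ab)$. For $s\in\Z$ we have
$x^syx^{-s}=z^sy$, so $x^s(\log y)x^{-s}=\log y+s\log z$. Both sides are
polynomials in $s$, and their linear terms give the first relation.

Extend the $e_{ij}$ linearly to $R\otimes_\Z C$. By \eqref{net} their
kernels are one and the same ideal. Let $N$ be the quotient by it. Then
(a) and (b) hold. For $\{k,l\}\ne\{i,j\}$, part (c) follows from (b) and
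the Jacobi identity. The remaining case reduces to this one on writing
$e_{kl}(c)=[e_{ks}(c),e_{sl}(1)]$ with a third index $s$. By (b) and (c),
the operators $e_{i,i+1}(1)$ and $e_{i+1,i}(1)$ satisfy Serre's relations,
which gives~(d).
\end{proof}

The weights of $\sll_n$ are integer vectors modulo $(1,\dots,1)$. Let
$\alpha_{ij}$ be the root of $e_{ij}(1)$, so that
$\la\mu,\alpha_{ij}\ra=\mu_i-\mu_j$. The weight spaces $V_\mu$ are direct
summands of $V$, hence free $C$-modules. Put $\theta=\alpha_{1n}$, and let
$\omega_r=(1,\dots,1,0,\dots,0)$ have $r$ ones, $0\le r<n$. Every finite
dimensional irreducible $\sll_n$-module has one of the $\omega_r$ as a
weight. Define
$$
e(y)=e_{1n}(y),\qquad f(y)=e_{n1}(y),\qquad
U=\bigoplus_{r=0}^{n-1}\bigoplus_{j\in\Z}V_{\omega_r+j\theta}.
$$
The module $U$ is stable under all $e(y)$ and $f(y)$. Let $U_\lambda$ be
the $\lambda$-eigenspace of $[e(1),f(1)]$ on $U$, and put
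$$
D=\sum_{\lambda>0}\lambda\rk U_\lambda .
$$
The next two lemmas show that $U$ is small enough to give the optimal
bound and large enough to detect every element of $N$.

\begin{lem}\label{count}
We have $nD\le d$.
\end{lem}

\begin{proof}
To each $\mu=\omega_r+j\theta$ with $\lambda=\la\mu,\theta\ra>0$ we assign
a set of $n\lambda$ weights $\nu$ with $\rk V_\nu\ge\rk V_\mu$, in such a
way that the sets are disjoint. This suffices. Weights assigned to
different $r$ will lie in different cosets of the root lattice, so we fix
$r$.

If $j=0$, then $r>0$ and $\lambda=1$, and we take $n$ distinct
permutations of $\omega_r$. Let $j\ge1$ and $r\le n-2$. Then $\mu$ is a
permutation of $(a,0,-j,*)$, where $a=j$ if $r=0$ and $a=j+1$ otherwise,
and $*$ is a string of $n-3$ nonnegative entries less than $a$. Here
$\lambda=a+j$. Take the $\lambda$ vectors
$$
(a,-s,s-j,*)\quad(0\le s\le j),\qquad (s,a-s,-j,*)\quad(0<s<a),
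$$
and all their cyclic shifts. A vector of the first kind has exactly one
entry equal to $a$. A vector of the second kind has no such entry and
exactly one negative entry. So we get $n\lambda$ distinct vectors. All
have coordinate sum $r$, and their negative entries add up to $-j$. Hence
they are distinct as weights, and different $j$ give disjoint sets. Each
of them lies on a root string between a permutation of $\mu$ and its
reflection in that root. By $\sll_2$-theory its multiplicity is at least
that of $\mu$.

For $r=n-1$ apply $\nu\mapsto(1,\dots,1)-\nu$ to the sets constructed for
$r=1$. This map preserves root strings and takes $\omega_1+j\theta$ to a
permutation of $\omega_{n-1}+j\theta$.
\end{proof}

\begin{lem}\label{detect}
If $z\in N$ and $f(z)U=0$, then $z=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{logs}, $f(z)$ is zero or a lowest weight vector of weight
$-\theta$ in $\End_K(V)$. So there is a map of $\sll_n$-modules
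$\zeta:\sll_n\to\End_K(V)$ with $\zeta(X_{-\theta})=f(z)$, where $X_\beta$
denotes a root vector. The module $U$ is stable under the subalgebra
$\sll_2$ of the root $\theta$, so the image of this subalgebra under
$\zeta$ kills $U$. Applying the Weyl group, we obtain:

\smallskip
$(*)$ if $\mu$ is a permutation of some $\omega_r$, $\beta$ is a root, and
either $\mu=0$ or $\la\mu,\beta\ra=\pm1$, then $\zeta(X_\beta)$ and
$\zeta([X_\beta,X_{-\beta}])$ kill $V_\mu$.
\smallskip

Fix $\mu=\omega_r$. We claim that $\zeta(\sll_n)$ kills $V_\mu$. The
elements $[X_\beta,X_{-\beta}]$ in $(*)$ span the Cartan subalgebra. So we
need only consider $X_\gamma$ with $\la\mu,\gamma\ra=0$ and $\mu\ne0$.
There is a root $\beta$ with $\la\mu,\beta\ra=\la\gamma,\beta\ra=1$.
Indeed, let $\gamma=\alpha_{jk}$. If $\mu_j=\mu_k=0$ take
$\beta=\alpha_{1k}$, and if $\mu_j=\mu_k=1$ take $\beta=\alpha_{jn}$. For
$v\in V_\mu$ we have
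$$
X_{-\beta}\,\zeta(X_\gamma)v=\zeta(X_\gamma)X_{-\beta}v
+\zeta([X_{-\beta},X_\gamma])v .
$$
The first term vanishes by $(*)$, since $\mu-\beta$ is a permutation of
$\mu$ and $\la\mu-\beta,\gamma\ra=-1$. So does the second, since
$\gamma-\beta$ is a root and $\la\mu,\gamma-\beta\ra=-1$. But $X_{-\beta}$
is injective on $V_{\mu+\gamma}$, because $\la\mu+\gamma,\beta\ra=2>0$.
Hence $\zeta(X_\gamma)v=0$, which proves the claim.

The common kernel of the operators in $\zeta(\sll_n)$ is a submodule
containing all $V_{\omega_r}$, so it is $V$. Thus $f(z)=0$ and $z=0$.
\end{proof}

We use Procesi's embedding theorem~\cite{Pr} in the following form. Let
$N$ be an algebra over a commutative $\Q$-algebra $C$, and let
$\tau:N\to C$ be $C$-linear with $\tau(xy)=\tau(yx)$ and $\tau(1)=D$.
Define $c_i(x)\in C$ by Newton's formulas
\begin{equation}\label{newton}
\sum_{i\ge0}c_i(x)t^i=\exp\Bigl(-\sum_{k\ge1}\tau(x^k)\frac{t^k}{k}\Bigr).
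\end{equation}
If the Cayley--Hamilton identity $\sum_{i=0}^Dc_i(x)x^{D-i}=0$ holds for
all $x\in N$, then $N$ embeds into $\Mat_D(B)$ for some commutative ring
$B$. (For $D=0$ the identity says that $N=0$.)

\begin{theorem}\label{CH}
The algebra $N$ of Lemma~\ref{logs} embeds into
$\Mat_{\lfloor d/n\rfloor}(B)$ for some commutative ring $B$.
\end{theorem}

\begin{proof}
By Lemma~\ref{count}, it is enough to verify the hypotheses of Procesi's
theorem for the number $D$ defined before that lemma. Put
$g(x)=[e_{12}(x),e_{21}(1)]$. By Lemma~\ref{logs}(c), this operator
preserves the weight spaces, and
$$
[g(x),e(y)]=e(xy),\qquad [g(x),f(y)]=-f(yx).
$$
Define
$$
\tau(x)=\sum_{\lambda>0}\bigl(\tr_C(g(x)|U_\lambda)
-\tr_C(g(x)|U_{-\lambda})\bigr).
$$
Extend $e$, $f$, $g$, $\tau$ coefficientwise to $N[[t]]$, and extend
scalars in $U$ to $C[[t]]$. For $\lambda>0$ the map
$e(1)^\lambda:U_{-\lambda}\to U_\lambda$ is bijective. Hence so is
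$e(y)^\lambda$ for $y\in1+tN[[t]]$, and we write $e(y)^{-\lambda}$ for its
inverse. For such $y$ put
$$
\Delta(y)=\prod_{\lambda>0}
\det\bigl(e(1)^{-\lambda}e(y)^\lambda\,|\,U_{-\lambda}\bigr)\in C[[t]].
$$

If $Z\in tN[[t]]$ and $G=\exp g(Z)$, then
\begin{equation}\label{conj}
Ge(y)G^{-1}=e(\exp(Z)y),\qquad Gf(y)G^{-1}=f(y\exp(-Z)).
\end{equation}
Taking determinants gives $\Delta(\exp(Z)y)=\exp(\tau(Z))\Delta(y)$. So
$\Delta(\exp Z)=\exp\tau(Z)$, and $\Delta$ is multiplicative on
$1+tN[[t]]$. For $x,x'\in N$ the group commutator of $\exp(tx)$ and
$\exp(tx')$ has the form $\exp(t^2(xx'-x'x)+\cdots)$, and $\Delta$ sends
it to $1$. Hence $\tau(xx')=\tau(x'x)$. Also $\Delta(1-tx)$ is the
series~\eqref{newton}. Since $\Delta(1-t)=(1-t)^D$, we have $\tau(1)=D$.

To prove the Cayley--Hamilton identity we express $f$ in terms of $e$. Fix
$\nu\in\Z$ and let $\lambda_0=\max(\nu,2-\nu)\ge1$. For
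$\lambda=\lambda_0,\lambda_0+2,\dots$ consider the composition
$$
P_\lambda(y)=e(y)^{(\lambda+\nu)/2-1}\,e(y)^{-\lambda}\,
e(y)^{(\lambda-\nu)/2}:\ U_\nu\to U_\lambda\to U_{-\lambda}\to U_{\nu-2}.
$$
Take an irreducible $\sll_2$-summand of $U$ with highest weight
$k\equiv\nu\pmod 2$, and look at its part of weight $\nu$. There
$P_\lambda(1)$ is zero if $k<\lambda$, and it is the inverse of $e(1)$ if
$k\ge\lambda$. The operator $f(1)$ is zero there if $k<\lambda_0$.
Otherwise it is $b_k$ times the inverse of $e(1)$, for an integer $b_k$
depending only on $k$ and $\nu$. With $b_{\lambda_0-2}=0$, it follows that
$f(1)=\sum_\lambda(b_\lambda-b_{\lambda-2})P_\lambda(1)$ on $U_\nu$.
Conjugating by $\exp g(\log y)$ and using \eqref{conj}, we get
\begin{equation}\label{inverse}
f(y^{-1})=\sum_\lambda(b_\lambda-b_{\lambda-2})P_\lambda(y)
\quad\text{on } U_\nu .
\end{equation}

Now let $y=1-tx$, and let $w=\rk U_\lambda$. If $w=0$, then
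$P_\lambda(y)=0$. Otherwise $e(1)^{-\lambda}e(y)^\lambda$ is a
$w\times w$ matrix of polynomials in $t$ of degree at most $\lambda$. By
Cramer's rule, $\Delta(y)e(y)^{-\lambda}$ is a polynomial in $t$ of degree
at most $(D-\lambda w)+\lambda(w-1)=D-\lambda$. The two outer factors of
$P_\lambda(y)$ have total degree at most $\lambda-1$. So by
\eqref{inverse}, the restriction to $U$ of
$$
\Delta(y)f(y^{-1})=\sum_{i,k\ge0}c_i(x)f(x^k)\,t^{i+k}
$$
is a polynomial of degree less than $D$. The coefficient of $t^D$ shows
that $f\bigl(\sum_{i=0}^Dc_i(x)x^{D-i}\bigr)$ kills $U$.
Lemma~\ref{detect} now gives the Cayley--Hamilton identity.
\end{proof}

\begin{rem}\label{coeff}
The function $\Delta$ is a determinant in the sense of
Chenevier~\cite{Che}. For related identities on the highest weight spaces
of integrable $\sll_n(N)$-modules see~\cite{MNS}.

The change of coefficients in Theorem~\ref{main}(c) cannot be avoided. Let
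$R=\Q\oplus J$, where $J^2=0$ and $\dim_\Q J=8$. The group
$\SL_3(R)=\SL_3(\Q)\ltimes(\sll_3(\Q)\otimes J)$ acts faithfully on
$\sll_3(\Q)\oplus J^*$, so $\EL_3(R)$ embeds into $\GL_{16}(\Q)$. However,
$R$ does not embed into $\Mat_5(\Q)$, whose commutative subalgebras have
dimension at most $7$ by Schur's theorem.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) If $\EL_n(R)$ is linear over $K$, then Lemma~\ref{unip} and
Theorem~\ref{module} give the ideal $I$ and the module $M$, with
$A=\OO_K$. Suppose in addition that $K$ has characteristic $p$ and $pR=0$.
Then $I=R$, because matrices of order $p$ are unipotent. Also $pM=0$, so
$M$ is a finite dimensional vector space over $K$.

Conversely, let $\phi$ embed a finite index ideal $I$ into $\End_A(M)$.
The matrices congruent to $1$ modulo $I$ form a finite index subgroup of
$\EL_n(R)$, and $g\mapsto1+\phi(g-1)$ embeds it into $\Aut_A(M^n)$. By
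Lemma~\ref{aut} this subgroup has a faithful finite dimensional
representation over $K$. The induced representation of $\EL_n(R)$ is
faithful too.

(b) The first statement is contained in Theorem~\ref{pi}. For the second,
let $C$ be commutative, let $\rho:\St_n(R)\to\GL_d(C)$ have level $0$, and
let $f\in\T_m\subset F$. The homomorphisms $\phi:F\to R$ together give a
homomorphism $\rho':\St_n(F)\to\GL_d(\prod_\phi C)$. Its entries lie in a
finitely generated subring, whose nilradical $\mathfrak a$ satisfies
$\mathfrak a^k=0$ for some $k$. By Theorem~\ref{pi},
$\rho'(x_{ij}(f))\equiv1\pmod{\mathfrak a}$. The commutator relation and
induction give $\rho'(x_{ij}(f^s))\equiv1\pmod{\mathfrak a^s}$ for all
$s$. Therefore $\phi(f)^k\in\lev(\rho)=0$ for every $\phi$.

(c) One implication was noted in the first paragraph of the paper. For the
other, let $C$ be commutative and let $\rho:\St_n(R)\to\GL_d(C)$ have
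level $0$. Suppose first that $R$ is finitely generated. The entries of
$\rho$ lie in a Noetherian subring, so we may assume that $C$ is a finite
product of Artinian local rings $C_i$. Let $\rho_i$ be the components of
$\rho$.

If $C_i$ has residue characteristic $p>0$, then every $\rho_i(x_{12}(r))$
has finite order. Indeed, its reduction has finite order by
Lemma~\ref{unip}(a), and the kernel of reduction is a $p$-group. If $C_i$
has residue characteristic $0$, then Lemma~\ref{logs} and Theorem~\ref{CH}
give a homomorphism $R\to\Mat_m(B_i)$, with $B_i$ commutative, that kills
$r$ only if $\rho_i(x_{12}(r))$ has finite order. Since $R$ is
torsion-free, $\rho(x_{12}(r))$ has infinite order for $r\ne0$. Hence
$R\to\Mat_m(\prod_iB_i)$ is injective.

An arbitrary $R$ embeds into an ultraproduct of its finitely generated
subrings. An ultraproduct of rings $\Mat_m(B)$ with $B$ commutative is
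again of this form, so the general case follows.
\end{proof}

The conclusions about $R$ used only that the representation has level $0$.
We have therefore also proved the following statement, which applies for
example to $\St_n(R)$ and to $\EL_n(R)$ modulo its center.

\begin{theorem}
Let $G$ be a quotient of $\St_n(R)$, $n\ge3$, in which $x_{12}(r)\ne1$ for
all $r\ne0$. Then part (b) of Theorem~\ref{main} and the ``only if''
statements of parts (a) and (c) hold with $G$ in place of $\EL_n(R)$.
\end{theorem}

\end{document}
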